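# A Tight Non-Elementary Bound on the Number of Derivatives of Regular Expressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzozowski proved in 1964 that a regular expression has finitely many derivatives when sums are taken modulo associativity, commutativity and idempotence. His argument bounds their number by a tower of exponentials, although the minimal automaton is at most singly exponential. We show that the tower is necessary. Over two letters, and without complement or intersection, the worst case for expressions of size $n$ is a tower of height $\Theta(n)$. The lower bound survives simplification between derivative steps, by any strategy, using all laws of idempotent semirings except the distribution of a sum over a factor containing a star. It therefore applies to the automaton construction of Owens, Reppy and Turon and to the POSIX lexer of Tan and Urban. For each fixed star height $h$, the best such strategy needs exactly $h$-fold exponentially many states. The proof interprets expressions in an algebra of nested sums and identifies a class of elements whose derivatives do not depend on how they are written.

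## 1 Introduction

Derivatives are one of the oldest ways of turning a regular expression into a deterministic automaton [3]. The states are expressions, and reading a letter is a structural recursion. This simplicity has made derivatives popular in lexer generators [10], in POSIX parsing [11, 12] and in verified equivalence checkers [8, 9]. The construction terminates because of Brzozowski's theorem: modulo associativity, commutativity and idempotence of $+$ (ACI), every expression has finitely many derivatives.

Much less is known about how many there are. Brzozowski's proof and its later versions [4, 13] take a powerset at each star and each concatenation, which gives a tower of exponentials. To our knowledge, the best lower bounds are singly exponential, as inherited from the size of the minimal automaton. A bound of $2^n$ has even been stated for the number of derivatives [7, Appendix B]. Antimirov's partial derivatives [1] do satisfy such a bound, but they distribute concatenation over sums, which many derivative-based algorithms do not. For one such algorithm, Tan and Urban [12] prove that the derivatives of each fixed expression have bounded size, and leave better bounds open.

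In this paper, we close the gap between the exponential and the tower. To see where the growth comes from, consider the expressions

$$(e_1+e_2)g^*+e_3g^*,\qquad e_1g^*+(e_2+e_3)g^*,\qquad (e_1+e_2+e_3)g^*.$$

They denote the same language, but in general no two are equal modulo ACI. A derivative can thus record a set of sets of expressions where its language depends only on their union. Under a further star it can record a set of sets of sets, and so on. We construct expressions in which the input word selects each of these sets freely.

Write $\exp_0(k)=k$, $\exp_{h+1}(k)=2^{\exp_h(k)}$ and $\operatorname{tow}(h)=\exp_h(1)$. Our main result gives, for all $h,k\ge1$, a two-letter expression of star height $h$ and size $O(h+k)$ with at least $\exp_h(k)$ derivatives. In particular,

$$\max_{|e|\le n}\ \#\{\text{derivatives of } e \text{ modulo ACI}\}=\operatorname{tow}(\Theta(n)).$$

The effect is visible on small inputs. One of our expressions has $91$ occurrences of letters, so the subset construction gives at most $2^{92}$ states. It has at least $2^{184756}$ derivatives.

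Implementations use more laws than ACI, and they simplify after every letter. This is the main difficulty, because simplification does not commute with derivatives. Even re-bracketing a product changes which sums are formed later. Our lower bound allows arbitrary rewriting between the steps, within a system that lacks a single semiring law. The remaining sections are arranged as follows.

- Section 2 recalls derivatives and defines the class of procedures to which the lower bound applies.
- Section 3 introduces an algebra of *polynomials* that satisfies the permitted laws.
- Section 4 defines derivatives of polynomials and shows that, for *rigid* polynomials, they agree with the derivatives of every representing expression.
- Section 5 contains the lower bound.
- Section 6 gives a matching upper bound for each star height. It also shows that the tower disappears if the missing law is added, or if the alphabet has one letter.
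- Section 7 discusses earlier work and remaining questions.

Three routine proofs are deferred to the appendix.

## 2 Preliminaries

**Regular expressions.** Fix a finite alphabet $A$. Expressions are given by

$$e,f ::= 0\mid 1\mid x\in A\mid e+f\mid ef\mid e^*.$$

The size $|e|$ is the number of nodes in the syntax tree, and the star height is the greatest nesting depth of stars. We write $L(e)$ for the language of $e$ and $\varepsilon$ for the empty word. An expression is *nullable* if its language contains $\varepsilon$.

**Derivatives.** For letters $x\ne y$, put

$$0_x=1_x=y_x=0,\qquad x_x=1,\qquad (e+f)_x=e_x+f_x,\qquad (e^*)_x=e_xe^*.$$

Let $(ef)_x$ be $e_xf+f_x$ if $e$ is nullable, and $e_xf$ otherwise. For words, put $e_\varepsilon=e$ and $e_{wx}=(e_w)_x$. We write $D(e)$ for the number of classes of expressions $e_w$ modulo the congruence generated by ACI. The following bound is obtained by counting in Brzozowski's finiteness proof [3].

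**Proposition 1.** $D(e)\le\operatorname{tow}(|e|+1)$.

*Proof.* If $|e|=1$, then $D(e)\le3$. By induction on $w$, the expression $(fg)_w$ is a sum of $f_wg$ and some expressions $g_v$. For $w\neq\varepsilon$, the expression $(f^*)_w$ is a nonempty sum of expressions $f_vf^*$. Hence

$$D(f+g)\le D(f)D(g),\qquad D(fg)\le D(f)2^{D(g)},\qquad D(f^*)\le2^{D(f)}.$$

The bound follows by induction, since $s^2\le s2^s\le2^{2^s}$ for integers $s\ge1$. ∎

**Simplification.** We allow the following laws.

| Name | Laws |
|---|---|
| (ACI) | $e+(f+g)=(e+f)+g,\quad e+f=f+e,\quad e+e=e$ |
| (Unit) | $e+0=e,\quad 1e=e=e1,\quad 0e=0=e0$ |
| (Assoc) | $e(fg)=(ef)g$ |
| (LDist) | $e(f+g)=ef+eg$ |
| (RDist) | $(e+f)g=eg+fg$, provided $g$ contains no star |
| (Sub) | $(e+f)g+eg=(e+f)g$ |

The law (Sub) allows subsumed summands to be deleted. We also allow one directed rule.

> **(Star)** If $e$ is nullable or $L(e)=\emptyset$, replace $e^*$ by any expression with the same language.

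This rule includes $0^*\to1$, $1^*\to1$, $e^{**}\to e^*$ and $(1+e)^*\to e^*$. The only thing missing from the laws of idempotent semirings is

$$(e+f)g^*=eg^*+fg^*.\tag{$\dagger$}$$

Indeed, unrestricted right distributivity follows from $(\dagger)$ and the table by induction on the right factor.

**Definition 2.** A *simplification* of $e$ is an expression obtained from $e$ in finitely many steps, possibly none. Each step rewrites a subexpression by a law from the table, in either direction, or by (Star).

A *derivative procedure* $\sigma$ chooses a simplification $\sigma(e)$ of every expression $e$, and a simplification $\sigma(t,x)$ of $t_x$ for every expression $t$ and letter $x$. Its automaton for $e$ has initial state $\sigma(e)$ and transitions $t\xrightarrow{x}\sigma(t,x)$. The number of reachable states, possibly infinite, is $D_\sigma(e)$.

A procedure need not be computable. The definition covers smart constructors, and also the variant of the product rule that multiplies $f_x$ by $0$ or $1$. On the expressions considered here, it covers the similarity rules of [3, 10], with character classes read as sums of letters. It also covers the simplifications of [11, 12] once their bit annotations are erased.

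## 3 Polynomials

To prove that many states are distinct, we need an invariant that no simplification can change. We use sums in which products are multiplied out as far as the laws allow, while stars are left unopened.

**Definition 3.** Monomials, polynomials and their partial orders are defined by simultaneous induction.

- A *monomial* is either a word $u\in A^*$ or a *star monomial* $NB^*u$. The latter is a formal triple of a nonempty polynomial $N$, a polynomial $B$ and a word $u$. We call $N$ its *head*, $B^*$ its *loop* (with *body* $B$), and $u$ its *tail*.
- A word is comparable only with itself. We have $NB^*u\le N'B'^*u'$ if and only if $N\le N'$, $B=B'$ and $u=u'$.
- A *polynomial* is a finite antichain of monomials. We have $P\le Q$ if every monomial of $P$ is below some monomial of $Q$.

**Operations.** We identify a monomial with the polynomial containing only that monomial. Put $0=\emptyset$ and $1=\{\varepsilon\}$, and read $0B^*u$ as $0$.

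The sum $P+Q$ consists of the maximal elements of $P\cup Q$. It is the least upper bound of $P$ and $Q$, and each of its monomials belongs to $P$ or to $Q$.

For a word $u$, the polynomial $Pu$ is obtained by appending $u$ to every word of $P$ and to the tail of every star monomial of $P$. Products in general are defined by

$$P\,(NB^*u)=(PN)B^*u,\qquad PQ=\sum_{m\in Q}Pm.$$

The star of $B$ is the monomial $1B^*\varepsilon$, which we also write $B^*$. These operations, together with $[x]=\{x\}$, assign a polynomial $[e]$ to every expression $e$.

**Lemma 4.** *The product is monotone in both arguments. The two sides of each law in the table have the same polynomial.*

The proof is in the appendix.

**Languages and loops.** Put $L(u)=\{u\}$ and $L(NB^*u)=L(N)L(B)^*u$, and extend this to polynomials by union. The map $L$ is monotone and preserves the operations, so $L([e])=L(e)$. Moreover, $L(P)=\emptyset$ only if $P=0$. We put $o(P)=1$ if $P$ is nullable, that is, if $\varepsilon\in L(P)$, and $o(P)=0$ otherwise.

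Let $\Lambda(P)$ be the set of loops occurring in $P$ at any depth, including inside bodies. Induction on the definitions gives

$$P\le Q\implies\Lambda(P)\subseteq\Lambda(Q),\qquad P,Q\ne0\implies\Lambda(P)\cup\Lambda(Q)\subseteq\Lambda(PQ).\tag{1}$$

Call $P$ *proper* if every loop in $\Lambda(P)$ has a nonzero, non-nullable body.

**Lemma 5.** *If $[t]$ is proper, then every simplification of $t$ has polynomial $[t]$.*

*Proof.* By Lemma 4, it suffices to consider one application of (Star), to an occurrence of $f^*$. As $[t]$ is proper, $[f]^*\notin\Lambda([t])$. Let $s$ be the smallest subexpression of $t$ that contains this occurrence and satisfies $[f]^*\notin\Lambda([s])$.

Sums and stars retain the loops of their arguments. By (1), so do products of nonzero polynomials. Thus $s$ is a product with $[s]=0$. The step preserves the empty language of $s$, so the polynomial at this position remains $0$. Hence $[t]$ is unchanged. ∎

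## 4 Rigidity

**Derivatives of polynomials.** For a word $u$, let $\partial_xu$ be $v$ if $u=xv$, and $0$ otherwise. For star monomials and polynomials, put

$$\partial_x(NB^*u)=(\partial_xN)B^*u+o(N)\bigl((\partial_xB)B^*u+\partial_xu\bigr),\qquad \partial_xP=\sum_{m\in P}\partial_xm.$$

For a word $w$, the map $\partial_w$ applies these derivatives from left to right.

**Lemma 6.** *Let $x,y$ be letters and $u$ a word.*

1. *$\partial_x$ is monotone and preserves sums.*
2. *$\partial_x(Pu)=(\partial_xP)u+o(P)\,\partial_xu$.*
3. *$\partial_x(yP)$ is $P$ if $x=y$, and $0$ otherwise.*
4. *$\partial_x(PQ)\ge(\partial_xP)Q+o(P)\,\partial_xQ$.*
5. *$[t_x]\le\partial_x[t]$ for every expression $t$.*

*Proof.* Monotonicity follows by induction, since $N\le N'$ implies $o(N)\le o(N')$. It implies preservation of sums, because a monomial discarded from a sum lies below one that is kept.

Item 2 is immediate when $P$ is a word. For a star monomial, apply this case to its tail. The general case follows by (RDist). Item 3 follows by induction on $P$, since $yN$ is never nullable.

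For item 4, use induction on $Q$. We may assume that $Q$ is a monomial, and words are covered by item 2. Let $Q=NB^*u$ and $R=(\partial_xB)B^*u+\partial_xu$. The induction hypothesis and monotonicity give

$$\begin{aligned}\partial_x(PQ)&=(\partial_x(PN))B^*u+o(P)o(N)R\\&\ge((\partial_xP)N)B^*u+o(P)\bigl((\partial_xN)B^*u+o(N)R\bigr)\\&=(\partial_xP)Q+o(P)\,\partial_xQ.\end{aligned}$$

Item 5 follows by induction on $t$, using item 4 and $\partial_x(B^*)=(\partial_xB)B^*$. ∎

The last inequality can be strict, as the next example shows.

**Example 7.** The expressions $t=(1+a)(ab^*)$ and $t'=((1+a)a)b^*$ have the same polynomial. However, $[t_a]=ab^*+1b^*$ has two monomials, whereas $[t'_a]=(1+a)b^*$ has one.

Here the head $a+aa$ has a nullable left factor. Moving that factor outside makes the derivative split the monomial in two. A procedure could use such splitting to destroy the nested sets we want to build, so we work with heads that admit no such factorisation.

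**Definition 8.** A polynomial $N\neq0$ is *irreducible* if $N=FG$ with $F$ nullable implies $F=1$ or $G=1$.

Every word is *rigid*. A star monomial $NB^*u$ is *rigid* if $N$ is irreducible and all monomials of $N$ and $B$ are rigid. A polynomial is *rigid* if all its monomials are.

Rigidity of a star monomial does not depend on its tail. Call a polynomial *flat* if it is a nonempty set of words of equal length.

**Lemma 9.** *If $FG$ is flat and $F$ is nullable, then $F=1$. In particular, flat polynomials are irreducible.*

*Proof.* Both factors are nonzero, so by (1) they consist of words. Hence $\varepsilon\in F$. If $F$ also contained a word $v\ne\varepsilon$, then for any $u\in G$ both $u$ and $vu$ would belong to $FG$. ∎

**Lemma 10.** *If $[t]$ is rigid, then $[t_x]=\partial_x[t]$.*

*Proof.* By Lemma 6(5), it suffices to prove the following for every expression $t$:

$$\text{if } m\in[t]\text{ is rigid, then }\partial_xm\le[t_x].$$

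We use induction on $t$. The base cases are immediate. If $t=f+g$, then $m$ belongs to $[f]$ or $[g]$, and the induction hypothesis applies. If $t=f^*$, then $m=B^*$ with $B=[f]$ rigid. Thus $\partial_xm=(\partial_xB)B^*\le[f_x]B^*=[t_x]$.

Let $t=fg$ and $F=[f]$, so that

$$[t_x]=[f_x][g]+o(F)[g_x].$$

Let $F'$ be the sum of the derivatives by $x$ of the rigid monomials of $F$. By the induction hypothesis, $F'\le[f_x]$. Choose $\gamma\in[g]$ with $m\in F\gamma$.

*Case 1: $F$ is not nullable.* We show, by induction on an arbitrary monomial $\gamma$, that every rigid $m\in F\gamma$ satisfies $\partial_xm\le F'\gamma$.

- If $\gamma$ is a word, then $m=m'\gamma$ for a rigid, non-nullable $m'\in F$. Lemma 6(2) gives $\partial_xm=(\partial_xm')\gamma\le F'\gamma$.
- If $\gamma=GB^*u$, then $m=(FG)B^*u$. Each monomial of $FG$ is rigid and belongs to $F\gamma'$ for some $\gamma'\in G$. Hence $\partial_x(FG)\le F'G$. Since $FG$ is not nullable, $\partial_xm=(\partial_x(FG))B^*u\le F'\gamma$.

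For our chosen $\gamma$, we have $F'\gamma\le[f_x][g]$, as required.

*Case 2: $F$ is nullable and $\gamma$ is a word.* Again $m=m'\gamma$ with $m'\in F$ rigid, so $\partial_xm\le F'\gamma+\partial_x\gamma$. Words are rigid, and therefore $\partial_x\gamma\le[g_x]$.

*Case 3: $F$ is nullable and $\gamma=GB^*u$.* The head $FG$ of $m$ is irreducible, so $F=1$ or $G=1$.

- If $F=1$, then $m=\gamma$, and the induction hypothesis gives $\partial_xm\le[g_x]$.
- If $G=1$, then $m=FB^*u$, so $F$ and $B$ are rigid. By Lemma 9, so is $\gamma=1B^*u$. Thus $\partial_xm=F'\gamma+\partial_x\gamma\le[f_x][g]+[g_x]$. ∎

Lemmas 5 and 10 together mean that a procedure has no influence on the polynomial of its current state, as long as the polynomials encountered are proper and rigid.

## 5 Lower Bound

**The expressions.** Assume that $a,b\in A$, and fix $\ell\ge1$. Define

$$W=a(a+b),\qquad U=W^*,\qquad V=((a+b)(a+b))^*,\qquad K=Ub+Vba,$$

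$$C_1=aaUb,\qquad C_{i+1}=aaUb+WC_ib,$$

$$E_0=W^\ell+C_\ell b,\qquad E_{j+1}=\bigl(aa(E_j+K)\bigr)^*ab.$$

Here $W^\ell$ is an $\ell$-fold product. The expression $E_j$ has star height $j+1$ and size $O(j+\ell)$.

We use the same symbols for these expressions and their polynomials. Put $B_{j+1}=aa(E_j+K)$, and let $S_{j+1}$ be the loop $B_{j+1}^*$. As polynomials,

$$E_0=W^\ell+\sum_{i=1}^{\ell}(W^{i-1}aa)\,U\,b^{i+1},\qquad E_{j+1}=1\,S_{j+1}\,ab.\tag{2}$$

The loops $U$ and $V$ differ from each other and from every $S_j$.

All our input words will belong to $\{aa,ab\}^*$. On such inputs, the two summands of $K$ survive forever without becoming nullable. Their purpose is to make the heads in which they occur irreducible.

**Good polynomials.** Call a polynomial *anchored* if it contains both a monomial with loop $U$ and tail $b$, and a monomial with loop $V$. Adding any polynomial to an anchored one gives an anchored polynomial.

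**Definition 11.** A star monomial with head $N$, loop $\alpha$ and tail $u$ is

- *basic* if $N$ is flat, $\alpha\in\{U,V,S_1,S_2,\dots\}$, and $u=ba$ in the case $\alpha=V$;
- *nested* if $N$ is anchored and $\alpha\in\{S_1,S_2,\dots\}$.

A polynomial is *quiet* if each of its star monomials is either basic, or nested with a quiet, non-nullable head.

A polynomial is *good* if each of its star monomials is basic, or nested with a quiet head, or nested with a good, non-nullable head.

Flat polynomials are quiet, and quiet polynomials are good. Both quiet and good polynomials are closed under sums.

**Lemma 12.** *Every good polynomial is proper and rigid.*

*Proof.* The bodies of $U$, $V$ and the $S_j$ are nonzero and non-nullable. By (2), all their star monomials are basic, so these bodies are good. Heads of good polynomials are good as well. By structural induction, it remains to prove that such heads are irreducible.

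Flat heads are covered by Lemma 9. Any other head $N$ is anchored and good, and it is quiet if it is nullable. Suppose that $N=FG$, where $F$ is nullable and $F\ne1$. We must show that $G=1$.

Consider a monomial $m\in N$ with loop $U$ or $V$. It is basic, so its head is flat. Choose $\gamma\in G$ with $m\in F\gamma$. If $\gamma$ were a star monomial with head $G'$, then $FG'$ would be flat, contradicting Lemma 9. Hence $\gamma$ is a word and $m=m'\gamma$ for some $m'\in F$.

Apply this to the two monomials that make $N$ anchored. We obtain $m_1,m_2\in F$, words $v_1,v_2\in G$ and flat polynomials $P_1,P_2$ with

$$m_1v_1=P_1Ub,\qquad m_2v_2=P_2Vba.$$

We also have $m_2v_1\le FG=N$. Every monomial of $N$ with loop $V$ has tail $ba$, so $v_1=v_2$. This word is a common suffix of $b$ and $ba$, and is therefore empty. Consequently,

$$\varepsilon\in G,\qquad m_2=P_2Vba\in F,\qquad F\le N.$$

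In particular, $N$ is nullable and hence quiet.

Suppose that $G$ has a monomial other than $\varepsilon$. Starting from it, follow heads downwards until a word is reached. This gives polynomials $G=G_0,\dots,G_d$ and a word $w\in G_d$, where each $G_{i+1}$ is the head of a monomial of $G_i$, and $(d,w)\ne(0,\varepsilon)$.

Since $FG_0\le N$, the definitions of product and order give polynomials $N=N_0,\dots,N_d$ with $FG_i\le N_i$, where each $N_{i+1}$ is the head of a monomial of $N_i$. All the $N_i$ are quiet. From $m_2w\le N_d$ we get $baw=ba$, so $w=\varepsilon$ and $d\ge1$.

It follows that $F\le N_d$. Thus $N_d$ is nullable and contains a star monomial. This is impossible, because a head in the quiet polynomial $N_{d-1}$ is flat or non-nullable. Hence $G=1$. ∎

**Nested sets.** We now define the objects that a derivative will store. Let

$$\mathcal X_0=\{1\,U\,b^{i+1}\mid1\le i\le\ell\}.$$

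For $X\subseteq\mathcal X_j$, put $\langle X\rangle=(X+K)\,S_{j+1}\,ab$, and let

$$\mathcal X_{j+1}=\bigl\{\langle X\rangle\ \big|\ X\subseteq\mathcal X_j,\ |X|=\lfloor|\mathcal X_j|/2\rfloor\bigr\}.$$

Each $\mathcal X_j\cup K$ is an antichain, and the union is disjoint. For $j=0$, this is because the loops or tails differ. If it holds for $j$, then $\langle X\rangle\le\langle Y\rangle$ if and only if $X\subseteq Y$, which proves it for $j+1$. Subsets of $\mathcal X_j$ are therefore polynomials, and

$$|\mathcal X_0|=\ell,\qquad|\mathcal X_{j+1}|=\binom{|\mathcal X_j|}{\lfloor|\mathcal X_j|/2\rfloor}.\tag{3}$$

Once stored, these sets are unaffected by further input.

**Lemma 13.** *Let $X\subseteq\mathcal X_j$, and let $v$ be a prefix of a word in $\{aa,ab\}^*$. Then $\partial_v(X+K)$ is anchored, quiet and non-nullable. If $|v|$ is even, then $\partial_vm=m$ for every $m\in X+K$.*

*Proof.* We use induction on $j$. A monomial $m\in X+K$ with loop $U$ or $V$ has the form $1\,\alpha\,u$, where $u$ begins with $b$. Hence

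$$\partial_am=(a+b)\,\alpha\,u,\qquad\partial_{aa}m=\partial_{ab}m=m.$$

Any other monomial is $\langle Y\rangle$ for some $Y\subseteq\mathcal X_{j-1}$. By the induction hypothesis, its head remains anchored, quiet and non-nullable along $v$. Thus

$$\partial_v\langle Y\rangle=\bigl(\partial_v(Y+K)\bigr)S_j\,ab,$$

which equals $\langle Y\rangle$ when $|v|$ is even.

All the resulting monomials are quiet and have nonempty tails, so their sum is quiet and non-nullable. The derivatives of the two monomials of $K$ make it anchored. ∎

**Input words.** To each $X\subseteq\mathcal X_j$ we assign a word $c_j(X)\in\{aa,ab\}^*$. Let $c_0(X)=y_1\cdots y_\ell$, where $y_i=aa$ if $1Ub^{i+1}\in X$, and $y_i=ab$ otherwise. For $X=\{\langle X_1\rangle,\dots,\langle X_r\rangle\}\subseteq\mathcal X_{j+1}$, enumerated in any fixed order, let

$$c_{j+1}(X)=aa\,c_j(X_1)\ \cdots\ aa\,c_j(X_r)\ ab.$$

**Lemma 14.** *Let $X\subseteq\mathcal X_j$, and let $w$ be a prefix of $c_j(X)$. Then $\partial_wE_j$ is good. It is non-nullable if $w\ne c_j(X)$, and it equals $1+X$ if $w=c_j(X)$.*

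*Proof.* For $j=0$, consider the summands in (2). The derivative of $W^\ell$ is a nonempty set of words of length $2\ell-|w|$. While $|w|\le2i$, the derivative of the $i$-th star monomial is

$$\bigl(\partial_w(W^{i-1}aa)\bigr)U\,b^{i+1},$$

whose head is flat or zero. At $|w|=2i$, it is $1Ub^{i+1}$ if $y_i=aa$, and $0$ otherwise. From then on it evolves as in the proof of Lemma 13. This proves the base case.

For the induction step, let $X=\{\langle X_1\rangle,\dots,\langle X_r\rangle\}\subseteq\mathcal X_{j+1}$, and write $B=B_{j+1}$ and $S=S_{j+1}$. The case $w=\varepsilon$ follows from (2). Call the factors $aa\,c_j(X_i)$ and the final factor $ab$ the *blocks* of $c_{j+1}(X)$.

Let $v$ be a nonempty factor of $c_{j+1}(X)$ that starts at the beginning of a block. Lemma 6(3), Lemma 13 and the induction hypothesis give the following exhaustive table.

| $v$ | $\partial_vB$ | Properties |
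|---|---|---|
| $a$ | $a(E_j+K)$ | quiet, non-nullable |
| $ab$ | $0$ | |
| $aav'$, with $v'$ a proper prefix of $c_j(X_i)$ | $\partial_{v'}E_j+\partial_{v'}K$ | good, non-nullable |
| $aa\,c_j(X_i)$ | $1+X_i+K$ | quiet, nullable |
| $aa\,c_j(X_i)\,v'$, with $v'\ne\varepsilon$ | $\partial_{v'}(X_i+K)$ | quiet, non-nullable |

Every nonzero entry is anchored. Moreover, $\partial_vB$ is nullable exactly when $v$ is a whole block other than the last.

We claim that for every nonempty prefix $w$,

$$\partial_wE_{j+1}=\sum_v\Bigl((\partial_vB)\,S\,ab+\partial_v(ab)\Bigr),\tag{4}$$

where $v$ ranges over the nonempty suffixes of $w$ that start at the beginning of a block. For $|w|=1$, this is the definition of the derivative. Reading a further letter $x$ replaces each $v$ by $vx$. It also adds the term for $v=x$ exactly when some head $\partial_vB$ is nullable. By the table, this happens exactly when $x$ begins a block, which proves (4).

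The table shows that every summand in (4) is good. The star monomials have tail $ab$, so the sum is nullable only if some $v$ equals $ab$. This happens only for $w=c_{j+1}(X)$. For that word, the suffix starting at the $i$-th block contributes $\langle X_i\rangle$ by Lemma 13, and the last block contributes $1$. The sum is therefore $1+X$. ∎

We can now prove the main result.

**Theorem 15 (Lower bound).** *For all $h,k\ge1$, there is an expression $e$ over $\{a,b\}$, of star height $h$ and size $O(h+k)$, such that*

$$D(e)\ge\exp_h(k)\qquad\text{and}\qquad D_\sigma(e)\ge\exp_h(k)\ \text{ for every derivative procedure }\sigma.$$

*Proof.* Take $\ell=2k+2$ and $e=E_{h-1}$. Fix $\sigma$ and $X\subseteq\mathcal X_{h-1}$. By Lemmas 12 and 14, the polynomial $\partial_w[e]$ is proper and rigid for every prefix $w$ of $c_{h-1}(X)$.

We show that the state reached on such a prefix $w$ has polynomial $\partial_w[e]$. For the initial state, this is Lemma 5. Suppose that it holds for the state $t$ reached on $w$, and that $wx$ is also a prefix. Lemma 10 gives $[t_x]=\partial_{wx}[e]$, and Lemma 5 gives $[\sigma(t,x)]=[t_x]$.

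The state reached on $c_{h-1}(X)$ thus has polynomial $1+X$. Different sets $X$ give different polynomials, so

$$D_\sigma(e)\ge2^{|\mathcal X_{h-1}|}.$$

Now apply the same argument to the procedure that never simplifies. Expressions equal modulo ACI have the same polynomial, so the same bound holds for $D(e)$.

Finally, central binomial coefficients are nondecreasing, and $\binom{2s}{s}\ge2^s+2$ for $s\ge2$. Taking $s=\exp_j(k)+1$ in (3) gives $|\mathcal X_j|\ge2\exp_j(k)+2$ by induction. Hence $2^{|\mathcal X_{h-1}|}\ge\exp_h(k)$. ∎

For $\ell=4$, the sets $\mathcal X_0,\dots,\mathcal X_3$ have $4$, $6$, $20$ and $184756$ elements. The expression $E_3$ is the $91$-letter example from the introduction.

**Corollary 16.** *Fix an alphabet with at least two letters.*

1. *The maximum of $D(e)$ over expressions of size at most $n$ is $\operatorname{tow}(\Theta(n))$.*
2. *There are expressions of size at most $n$ on which every derivative procedure reaches a state with $\operatorname{tow}(\Omega(n))$ distinct subexpressions.*

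*Proof.* For item 1, combine Proposition 1 with Theorem 15 for $k=1$. For item 2, note that only $2^{O(s\log s)}$ expressions have at most $s$ distinct subexpressions. For large $h$, any $\operatorname{tow}(h)$ different expressions therefore include one with at least $\operatorname{tow}(h-2)$ distinct subexpressions. ∎

In other words, neither building the automaton lazily nor sharing equal subexpressions gives an elementary bound. The size bound for the lexer of [12] cannot be made elementary.

## 6 Upper Bounds

**Star height.** Theorem 15 gains one exponential for each level of star nesting. We show that a suitable procedure matches this.

Represent a polynomial $P$ by the expression $\widehat P$ that sums its monomials in a fixed order. A word is written as a product of letters, and $NB^*u$ is written as $(\widehat N\,\widehat B^{\,*})\,u$.

**Lemma 17.** *For every expression $e$, the expression $\widehat{[e]}$ is a simplification of $e$. For every polynomial $P$, we have $[\widehat P]=P$ and $[(\widehat P)_x]=\partial_xP$.*

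The proof is in the appendix. Let $\sigma_0$ be the procedure that replaces every expression $t$ by $\widehat{[t]}$. By the lemma, its states for $e$ are the expressions $\widehat{\partial_w[e]}$.

**Theorem 18.** *Fix $h\ge1$ and an alphabet with at least two letters. On expressions of star height at most $h$ and size at most $n$, the procedure $\sigma_0$ has at most $\exp_h(O(n))$ states. Every derivative procedure has $\exp_h(\Omega(n))$ states on some such expression.*

*Proof.* The second statement follows from Theorem 15. For the first, let $\Delta(e)$ be the number of polynomials $\partial_w[e]$.

We construct a finite set $\Phi_e$ of maps on polynomials with the following property: for every $F$ and $w$, some $\varphi\in\Phi_e$ satisfies

$$\partial_w(F[e])=\varphi(\partial_wF).$$

One map suffices for $e=0$ and for $e=1$. Two suffice for a letter $x$, since $\partial_w(Fx)$ is $(\partial_wF)x$ or $(\partial_wF)x+1$. For $f+g$ we take pointwise sums of maps, and for $fg$ we take compositions. In both cases there are at most $|\Phi_f||\Phi_g|$ maps.

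For $e=f^*$, put $B=[f]$. Induction on $w$ gives

$$\partial_w(FB^*)=(\partial_wF)B^*+\sum_{v\in J}(\partial_vB)B^*$$

for some set $J$ of nonempty suffixes of $w$. Thus $2^{\Delta(f)}$ maps suffice. If $f$ contains no star, only suffixes of length at most $|f|$ contribute. The sum over $J$ is then determined by the last $|f|$ letters of $w$ (all of them, if $w$ is shorter) and one bit for each. In this case $(2|A|+1)^{|f|}$ maps suffice.

Taking $F=1$ gives $\Delta(e)\le1+|\Phi_e|$. Let $\Delta_h(n)$ be the maximum of $\Delta(e)$ for star height at most $h$ and size at most $n$. With $c=\lceil\log_2(2|A|+2)\rceil$, we obtain

$$\Delta_1(n)\le2^{cn},\qquad\Delta_{h+1}(n)\le1+2^{n\Delta_h(n)}\le2^{2n\Delta_h(n)}.$$

For $h\ge1$ we have $2n\exp_h(y)\le2^n\exp_h(y)\le\exp_h(y+n)$. Induction now gives $\Delta_h(n)\le\exp_h((c+h-1)n)$. ∎

**The missing law.** The restriction on (RDist) cannot be dropped from Theorem 15. This is a consequence of Antimirov's theorem that an expression with $n$ occurrences of letters has at most $n+1$ partial derivatives with respect to words [1].

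**Proposition 19 (after Antimirov).** *If $(\dagger)$ is added to the permitted laws, some procedure has at most $2^{n+1}$ states on every expression with $n$ occurrences of letters, when run from that expression.*

*Proof.* Unrestricted right distributivity is now available. By induction on $t$, it rewrites $t_x$ into the sum of the partial derivatives of $t$ by $x$. Each state can therefore be kept as the sum, in a fixed order, of a set of partial derivatives of the initial expression. ∎

**One letter.** The lower bound also needs both of its letters.

**Proposition 20.** *Over a one-letter alphabet, $D(e)\le2^{O(|e|^2)}$.*

The proof is in the appendix.

## 7 Discussion

We have determined the worst case of Brzozowski's construction up to a constant factor in the height of the tower. Among the semiring laws, the single law $(\dagger)$ separates a non-elementary number of states from a singly exponential one. Without it, the best achievable tower height for fixed star height is exactly that star height.

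The closest earlier results are upper bounds. Brzozowski's finiteness theorem [3] has been extended to general derivation frameworks [4], to further operators [13] and to symbolic derivatives [14], and it has been verified in proof assistants [9, 14]. Proposition 1 shows what the classical argument yields, and Theorem 15 shows that its iterated powersets are unavoidable. In particular, the exponential estimate in [7, Appendix B] does not hold for syntactic derivatives modulo similarity. It does hold for their languages, and for sums of partial derivatives [1].

The bound also applies to equivalence checkers that enumerate a bisimulation of simplified derivatives [8, 9], whenever their normalisation is a procedure in the sense of Definition 2. Such a bisimulation must contain every reachable state. For language equivalence, Proposition 19 gives a remedy. For POSIX lexing, Tan and Urban [12] point out that right distributivity does not preserve the values to be computed.

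Several ingredients have familiar sources. Polynomials are a mirror image of finite process trees modulo simulation, and (Sub) mirrors the usual simulation axiom [6]. Encoding iterated sets by bracketed words is a standard device in non-elementary lower bounds; see, for example, [5]. Removing nullable bodies from stars, which (Star) allows, is the idea behind star normal form [2]. The additional step here is Lemma 10, together with the construction of irreducible heads, which makes the stored sets independent of the simplification strategy.

Our theorem does not cover procedures that unfold stars by $e^*=1+ee^*$, or that perform general language inclusion tests. Full equivalence tests give the minimal automaton, so some restriction is necessary. It would be interesting to know whether unfolding alone can remove the tower, and to find the constant in the height $\Theta(n)$.

## A Polynomials

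*Proof of Lemma 4.* The laws (ACI) and $P+0=P$ hold because $+$ is a least upper bound and $0$ is the least polynomial.

Appending a word $u$ preserves and reflects the order on monomials. Hence $P\mapsto Pu$ is monotone and preserves sums. An expression without stars denotes a set of words, so (RDist) follows.

Monotonicity in the left argument follows by induction on the right argument. For the right argument, suppose that $NB^*u\le N'B^*u$. By induction $PN\le PN'$, so $(PN)B^*u\le(PN')B^*u$. Monomials discarded from $Q+Q'$ therefore contribute nothing to $PQ+PQ'$, which proves (LDist). The law (Sub) is an instance of monotonicity.

The equations $P1=P$ and $P0=0$ hold by definition. The equations $1Q=Q$ and $0Q=0$ follow by induction on $Q$.

For (Assoc), it suffices by (LDist) to prove $P(Qm)=(PQ)m$ for monomials $m$. If $m$ is a word, both sides append $m$ to the monomials of $PQ$. If $m=NB^*u$, induction gives

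$$P(Qm)=(P(QN))B^*u=((PQ)N)B^*u=(PQ)m.\qquad∎$$

## B Upper Bounds

*Proof of Lemma 17.* Write $\approx$ for the congruence generated by the table of laws.

First, $P\le Q$ implies $\widehat P+\widehat Q\approx\widehat Q$. By (ACI) and (Unit), it suffices to treat star monomials $NB^*u\le N'B^*u$. By induction $\widehat{N'}\approx\widehat N+\widehat{N'}$, and the claim follows from (Assoc) and (Sub). Consequently, $\widehat P+\widehat Q\approx\widehat{P+Q}$ for all $P$ and $Q$.

Next, $\widehat P\,\widehat Q\approx\widehat{PQ}$ by induction on $Q$. The laws (LDist) and (Unit), with the preceding paragraph, reduce this to a single monomial. For a word, use (RDist), (Assoc) and (Unit). For a star monomial, use (Assoc), the induction hypothesis for its head, and (Unit) if $P=0$.

Also $\widehat B^{\,*}\approx\widehat{1B^*\varepsilon}$ by (Unit). Induction on $e$ now gives $e\approx\widehat{[e]}$.

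The equality $[\widehat P]=P$ is immediate by induction. For derivatives, words and sums are immediate as well. For a star monomial, the induction hypothesis gives

$$\Bigl[\bigl((\widehat N\,\widehat B^{\,*})\,u\bigr)_x\Bigr]=\bigl((\partial_xN)B^*+o(N)(\partial_xB)B^*\bigr)u+o(N)\,\partial_xu.$$

By (RDist), this is $\partial_x(NB^*u)$. ∎

*Proof of Proposition 20.* Let $A=\{a\}$ and $n=|e|$. Write $f_i$ for the derivative of $f$ by $a^i$, and $\equiv$ for equality modulo ACI.

By the subset construction, the language of each subexpression of $e$ has a deterministic automaton with at most $q=2^{n+1}$ states. Each such language is periodic from length $q$ onwards, with period at most $q$. The product $p\le q^n$ of these periods is a common period.

Put $\theta(f)=|f|(p+q)$. We prove for every subexpression $f$ that

$$f_{i+p}\equiv f_i\qquad\text{for all } i\ge\theta(f).$$

The base cases and sums are immediate. For $i\ge1$, induction on $i$ gives

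$$(fg)_i\equiv f_ig+\sum_{j\in J_i}g_j,\qquad(g^*)_i\equiv\sum_{j\in J_i}g_jg^*,$$

where $J_i=\{j\mid1\le j\le i,\ a^{i-j}\in M\}$. Here $M=L(f)$ in the first formula and $M=L(g^*)$ in the second. It suffices to show that, for $i\ge\theta(g)+p+q$, the sets $J_i$ and $J_{i+p}$ give the same expressions $g_j$ up to $\equiv$.

- Let $j\in J_i$. If $j\ge\theta(g)$, then $j+p\in J_{i+p}$ and $g_{j+p}\equiv g_j$. Otherwise $i-j\ge q$, so $j\in J_{i+p}$.
- Let $j\in J_{i+p}$. If $j\ge\theta(g)+p$, then $j-p\in J_i$ and $g_{j-p}\equiv g_j$. Otherwise $i-j\ge q$, so $j\in J_i$.

Hence $D(e)\le n(p+q)+p=2^{O(n^2)}$. ∎
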